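\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{CYT structures on compact complex homogeneous spaces
with invariant volume: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Grantcharov's theorem that a compact complex
homogeneous space with invariant volume and vanishing first Chern class
carries a homogeneous Calabi-Yau with torsion structure after a homogeneous
deformation, and of the accompanying description of the space as a bundle.
The deformation is explicit and changes the complex structure in a single real
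2-plane. Guan's classification of the spaces with invariant volume is not
assumed: we derive it from the Tits fibration in less than a page.
\end{abstract}

\section{Introduction}

A compact complex manifold is said to be homogeneous with invariant volume if
some Lie group of biholomorphisms acts on it transitively and preserves a
volume form. The group may be noncompact, so the class contains the complex
parallelizable manifolds as well as Wang's C-spaces. We are concerned with the
members of this class whose first Chern class is zero.

Every Hermitian manifold has exactly one Hermitian connection with
skew-symmetric torsion, the Bismut or KT connection. When its Ricci form
vanishes, the structure is called Calabi-Yau with torsion (CYT). The condition
goes back to Strominger \cite{St} and Hull \cite{Hu}. It forces $c_1=0$ over
the reals, but the converse fails \cite{FG}. Grantcharov \cite[Section 6]{Gr}
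proved that the converse holds for homogeneous spaces with invariant volume,
up to a homogeneous deformation of the complex structure. He also described
these spaces as torus bundles over the product of a homogeneous CR manifold
and a parallelizable one.

His proof starts from Guan's classification \cite{Gu}. It treats C-spaces
first, deforming the complex structure until it is orthogonal for the Killing
form and using the canonical connection of a naturally reductive space. It
then changes the integral basis of characteristic classes, and carries the
metric over to the general case with the toric bundle formulas of \cite{GGP}.
For compact groups, invariant CYT metrics have since been studied by Podest\`a
\cite{Po}, Barbaro \cite{Ba} and Lauret \cite{La}, who characterizes them
through root computations. We know of no other proof for noncompact groups.

The proof given here treats all cases at once. It needs the Tits fibration,
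Gauduchon's formula for the Bismut Ricci form, and textbook facts on Lie groups
and flag manifolds. It uses no result of \cite{Gr}, \cite{Gu} or \cite{GGP}.
Let $\mf f$ be the Lie algebra of holomorphic fields on the Tits fibre. We find
a central vector $v\in\mf f$ and a real linear form $\eta$ on $\mf f$, with
$\eta(v)>0$, such that a Hermitian inner product $h$ on $\mf f$ yields a CYT
metric as soon as
\[
h(v,\cdot)=\eta .
\]
This is solvable exactly when $\eta(Jv)=0$, which we arrange by subtracting a
multiple of $v$ from $Jv$.

Several ingredients are borrowed. For compact groups the equation above is a
form of the criterion in \cite[Section 10]{La}, and $v$ is the fibre part of
the metric Koszul vector of \cite{Po,La}. A K\"ahler-Einstein base is used for
CYT metrics in \cite[Proposition 9]{GGP}. The averaging in Lemma \ref{eta} is
that of \cite{Bel,FG}, and the integration by parts in Lemma \ref{ricci} appears
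for $SU(2)\times SU(2)$ in \cite[Section 3.3]{Gr}. The use of the volume form to
control the base of the fibration goes back to \cite{HK,Gu}.

Section 2 contains the structure theorem and Section 3 the computation of the
Ricci form. The main theorem is stated and proved in Section 4. The wording of
\cite{Gr} has to be adjusted in two places: the metric is in general
homogeneous only on a covering, and the bundle description holds up to a finite
group. Section 4 ends with examples showing that neither adjustment can be
avoided.

\section{Compact complex homogeneous spaces with invariant volume}

\subsection{The Tits fibration}

Let $(M,J)$ be a connected compact complex homogeneous manifold of complex
dimension $n$. Let $\mf a$ be the Lie algebra of $A=\Aut^0(M)$, that is, the
algebra of holomorphic vector fields. Let $\mf h_x\subset\mf a$ consist of the
fields vanishing at $x$. Fix $o\in M$ and put $\mf h=\mf h_o$. We use the
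classical normalizer theorem of Tits and Borel-Remmert \cite{Ti,BR}; see also
\cite[Chapter 3]{Ak}.

\begin{theorem}\label{tits}
The map $\pi:x\mapsto\mf h_x$ is an $A$-equivariant holomorphic fibre bundle
with connected fibres over a flag manifold $Q$ in the Grassmannian of $\mf a$.
If $\mf n$ is the ideal of fields acting trivially on $Q$, then
$\mf s=\mf a/\mf n$ is semisimple, and the normalizer $\mf q$ of $\mf h$ is the
preimage of a parabolic subalgebra $\mf p\subset\mf s$.
\end{theorem}

Let $F$ be the fibre through $o$. The fields tangent to $F$ form $\mf q$, and
those of $\mf h$ vanish all along $F$. So the algebra $\mf f=\mf q/\mf h$ is a
holomorphic frame of $F$. We write $r:\mf q\to\mf f$ for the restriction.
Since $F$ is compact, $\mf f$ is the whole Lie algebra of $N=\Aut^0(F)$, and
$F=N/\Gamma$ with $\Gamma$ a cocompact lattice. In particular $\mf f$ is
unimodular.

Let $T$ be the identity component of the centre of $N$, with Lie algebra
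$\mf t$. It is closed in $\Aut(F)$ and preserves the frame, hence a Riemannian
metric. So $T$ is a compact complex torus. It acts freely because it commutes
with a transitive group, and $D=F/T$ is parallelized by $\mf f/\mf t$.

\subsection{The structure theorem}

From now on $G\subset A$ is a connected Lie group, with Lie algebra $\mf g$,
which is transitive on $M$ and preserves a volume form. The next statement is
an infinitesimal form of Guan's theorem \cite{Gu}.

\begin{theorem}\label{structure}
The algebra $\mf s$ lifts to an ideal of $\mf a$, so that
$\mf a=\mf s\oplus\mf n$. For this lift $r(\mf p)\subset\mf t$. Moreover
$\mf g\subset\mf k\oplus\mf n$ for a compact real form $\mf k$ of $\mf s$.
\end{theorem}

\bproof
{\it Step 1: $[\mf f,\mf f]\subset r(\mf n)$.}
Let $V$ be the image of $\Lambda^n\mf a$ in $H^0(M,\Lambda^nTM)$. In Pl\"ucker
coordinates, $\pi$ is the map $M\to\mathbb P(V^*)$ defined by $V$. The volume
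form gives a $G$-invariant metric on $\Lambda^nTM$, and so a $G$-invariant
$L^2$ product on $V$. Thus $G$ has relatively compact image in the closed
semisimple subgroup of $PGL(V^*)$ through which $A$ acts on $Q$. Hence the
image of $\mf g$ in $\mf s$ lies in a compact real form $\mf k$.

Transitivity gives $r(\mf g\cap\mf q)=\mf f$. So the complex Lie algebra
$\mf f/r(\mf n)$ is a quotient of a subalgebra of $\mf k$, and has an invariant
real inner product. Such an algebra is abelian: $\ad X$ and $i\ad X$ are both
semisimple with imaginary eigenvalues, so $\ad X=0$.

{\it Step 2: $\mf n_0=\mf h\cap\mf n$ is zero.}
Lift $\mf s$ to a subalgebra of $\mf a$ by Levi's theorem, so that
$\mf q=\mf p+\mf n$. Let $Y\in\mf p$. Its trace on $\mf n$ is zero because
$\mf s=[\mf s,\mf s]$. Its trace on $\mf n/\mf n_0=r(\mf n)$ equals its trace on
$\mf f$ by Step 1, and this is zero by unimodularity. So $\mf p$ annihilates the
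line $\Lambda^{top}\mf n_0$ in the $\mf s$-module $\Lambda\mf n$. A highest
weight vector of weight zero is $\mf s$-invariant, so $\mf s$ normalizes
$\mf n_0$. So does $\mf q$, and therefore $\mf n_0$ is an ideal of $\mf a$. An
ideal contained in $\mf h$ lies in every $\mf h_x$, so it is zero.

{\it Step 3: the splitting.}
As $[\mf h,\mf n]\subset\mf n_0=0$, the centralizer $\mf c$ of $\mf n$ is an
ideal of $\mf a$ containing $\mf h$. Step 1 says that
$[\mf q,\mf q]\subset\mf h+\mf n$. So the image of $\mf c$ in $\mf s$ is an ideal
containing $[\mf p,\mf p]$. It then contains all positive root vectors and
equals $\mf s$. We may therefore choose the lift of $\mf s$ inside $\mf c$,
which gives $\mf a=\mf s\oplus\mf n$.

Now $r(\mf p)$ commutes with $r(\mf n)\supset[\mf f,\mf f]$, so $r$ vanishes on
$[\mf p,[\mf p,\mf p]]=[\mf p,\mf p]$. Thus $r(\mf p)$ commutes with itself
too, and is central in $\mf f=r(\mf p)+r(\mf n)$.
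\eproof

Let $K\subset K^c$ be the simply connected groups with algebras
$\mf k\subset\mf s$. They act on $M$, and $Q=K^c/P=K/L$ with $P$ and $L$
connected. By the theorem $P$ acts on $F$ through a homomorphism $\chi:P\to T$,
and
\[
M=K^c\times_PF=K\times_LF .
\]
Since $\chi$ has central image, $N$ acts on $M$ through the second factor and
commutes with $K$. The fields of $\mf n$ are $K$-invariant and tangent to the
fibres, so they come from this action. Hence $G$ lies in the image of
$K\times N$. Finally $M$ is a principal $T$-bundle over $M/T=Q\times D$, which
is Guan's statement.

\section{Invariant metrics and their Ricci forms}

For a Hermitian structure $(g,J)$ put $\omega=g(J\cdot,\cdot)$, and let $\delta$
be the codifferential. The Ricci form $\rho^C$ of the Chern connection
represents $2\pi c_1$, and that of the Bismut connection is
\begin{equation}\label{gaud}
\rho^B=\rho^C-d\delta\omega
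\end{equation}
by \cite[(2.7.6)]{Ga}. The structure is CYT if $\rho^B=0$.

\subsection{Constant tensors}

Write $\mf k=\mf l\oplus\mf m$, orthogonally for the Killing form. As $L$
contains a maximal torus, it fixes no nonzero vector of $\mf m$. The
left-invariant fields on $K$ and the fields of $\mf f$ form a frame
$\mf k\oplus\mf f$ on $K\times F$. The fibres of
\[
p:K\times F\to M,\qquad p(k,x)=kx,
\]
are connected, and are spanned by the fields $Y-\chi(Y)$, $Y\in\mf l$. Here
$\chi(Y)\in\mf t$ is the field generated by $Y$ on $F$. So $dp$ identifies each
tangent space of $M$ with $\mf m\oplus\mf f$, up to the action of $L$ on $\mf m$.

An $L$-invariant tensor on $\mf m\oplus\mf f$ thus defines a tensor field on $M$,
which we call {\it constant}. Constant tensors are invariant under $K\times T$.
They are exactly the tensors whose lift to the covering
$\widehat M=K\times_LN$ is invariant under the transitive group generated by
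the left translations of $K$ and the right translations of $N$.

The constant 1-forms are the elements $\alpha$ of the real dual $\mf f^*$. The
form $p^*\alpha$ equals $\alpha\circ\chi$ on $\mf l$, zero on $\mf m$ and
$\alpha$ on $\mf f$. Hence, for $Y,Y'\in\mf m$ and $X,X'\in\mf f$,
\begin{equation}\label{d}
d\alpha(Y+X,Y'+X')=\alpha(\Theta(Y,Y'))-\alpha([X,X']),
\end{equation}
where $\Theta(Y,Y')=-\chi([Y,Y']_{\mf l})\in\mf t$.

Let $\mf u$ be the nilradical of $\mf p$. The type decomposition for the complex
structure $J_Q$ of $Q$ is $\mf m\otimes\mathbb C=\overline{\mf u}\oplus\mf u$.
Both summands are subalgebras, so $\Theta$ has type $(1,1)$. For $Y\in\mf m$ the
element $J_QY-iY$ lies in $\mf u\subset[\mf p,\mf p]$, so its field vanishes
along $F$. Therefore $J$ is the constant tensor $J_Q\oplus J|_{\mf f}$.

\subsection{The CYT equation}

Let $g_Q$ be the $K$-invariant K\"ahler-Einstein metric of $Q$ whose K\"ahler
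form equals its Ricci form $\rho$ \cite[Chapter 8]{Bes}. With a unitary basis
$e_1,\dots,e_q$ of $\mf m$, where $q=\dim_{\mathbb C}Q$, put
\[
v=\sum_{j=1}^q\Theta(e_j,J_Qe_j)\in\mf t .
\]

\begin{lemma}\label{ricci}
Let $I$ be any complex structure on the real vector space $\mf f$ for which the
bracket is complex bilinear, and let $h$ be an $I$-Hermitian inner product.
Then $J_Q\oplus I$ is integrable and $G$-invariant, and the constant metric
$g=g_Q\oplus h$ satisfies
\[
\rho^C=\pi^*\rho,\qquad \delta\omega=h(v,\cdot).
\]
\end{lemma}

\bproof
The $(1,0)$-forms are spanned by those pulled back from $Q$ and by the
$I$-linear maps $\alpha:\mf f\to\mathbb C$. By (\ref{d}), $d\alpha$ is the sum
of a $(1,1)$-form and a $(2,0)$-form, which gives integrability. For $X\in\mf f$
the form ${\cal L}_X\alpha=-\alpha([X,\cdot])$ is again $I$-linear. So the fields
of $\mf f$ are holomorphic, and the structure is preserved by $K\times N$, hence
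by $G$. These fields provide a holomorphic unitary frame of $\ker d\pi$. So
$\Lambda^nTM=\pi^*\Lambda^qTQ$ as Hermitian holomorphic line bundles, and
$\rho^C=\pi^*\rho$.

The form $\delta\omega$ is invariant on $\widehat M$, hence constant. For
$\alpha\in\mf f^*$, the functions $\langle\delta\omega,\alpha\rangle$ and
$\langle\omega,d\alpha\rangle$ are constant and have the same integral over $M$,
so they are equal. The second one is the trace of (\ref{d}) in a unitary basis.
This trace is $\alpha(v)$, because $[X,IX]=I[X,X]=0$. Thus $\delta\omega$ is
dual to $v$.
\eproof

\begin{lemma}\label{eta}
If $c_1(M)=0$ in $H^2(M,\mathbb R)$, then $\pi^*\rho=d\eta$ for some
$\eta\in\mf f^*$. This form satisfies $\eta([\mf f,\mf f])=0$ and $\eta(v)=q$.
\end{lemma}

\bproof
By Lemma \ref{ricci}, $\pi^*\rho=d\beta$ for a real 1-form $\beta$. Replace the
coefficients of $\gamma=p^*\beta$ in the frame $\mf k\oplus\mf f$ by their mean
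values on $K\times F$, and call the result $\overline\gamma$. By unimodularity
the fields of the frame preserve its volume form. So the first two terms on the
right of
\[
d\gamma(Z,Z')=Z\gamma(Z')-Z'\gamma(Z)-\gamma([Z,Z'])
\]
have mean zero. As $d\gamma=p^*\pi^*\rho$ has constant coefficients, we get
$d\overline\gamma=p^*\pi^*\rho$. Both $\overline\gamma$ and $d\overline\gamma$
are annihilated by the fields $Y-\chi(Y)$. Hence $\overline\gamma=p^*\eta$ for a
constant form $\eta$ with $d\eta=\pi^*\rho$. Comparison with (\ref{d}) gives
$\eta([\mf f,\mf f])=0$ and $\eta\circ\Theta=\rho$. The trace of the last
identity is $\eta(v)=q$.
\eproof

\section{Spaces with vanishing first Chern class}

When $Q$ is not a point, its {\it standard homogeneous CR manifold} $S_0$ is the
circle bundle whose Euler class is the primitive integral class on the ray of
$c_1(Q)$. We call a Hermitian structure {\it homogeneous} if its lift to a
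covering is invariant under a transitive Lie group. This is the sense in which
the invariant metrics on parallelizable manifolds in \cite[Section 4]{Gr} are
homogeneous.

\begin{theorem}\label{main}
Let a connected Lie group $G$ act transitively and holomorphically on a compact
complex manifold $(M,J)$, preserving a volume form. Suppose that $c_1(M)=0$ in
$H^2(M,\mathbb R)$.

i) There is a smooth family $J_t$, $0\le t\le1$, of $G$-invariant complex
structures with $J_0=J$, such that $J_1$ admits a homogeneous CYT metric $g$. If
$G$ preserves any Riemannian metric on $M$, for instance if $G$ is compact, then
$g$ is $G$-invariant.

ii) Either $M$ is complex parallelizable, or it is a principal bundle with
compact abelian structure group over $S\times D$, where $S$ is a finite cyclic
quotient of $S_0$ and $D$ is complex parallelizable. The structure group is a
torus if $H^2(D,\mathbb Z)$ has no torsion. Whatever the torsion, a finite
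covering of $M$ is a principal torus bundle over $S_0\times D'$ with $D'$
complex parallelizable.
\end{theorem}

\bproof
{\it i)} By (\ref{gaud}) and the two lemmas, the metric $g_Q\oplus h$ has
\[
\rho^B=d\big(\eta-h(v,\cdot)\big).
\]
If $Q$ is a point, then $v=0$ and $d\eta=0$, so we take $J_t=J$ and any $h$.
Otherwise $\eta(v)=q>0$. Put
\[
\mf f_0=\{X\in\mf f:\ \eta(X)=\eta(JX)=0\},\qquad
\Pi=\mathrm{span}_{\mathbb R}(v,Jv).
\]
The complex hyperplane $\mf f_0$ contains $[\mf f,\mf f]$ but not $v$, and $\Pi$
is central. So $\mf f=\mf f_0\oplus\Pi$ is a direct sum of ideals. Let $I_t$
equal $J$ on $\mf f_0$, and on $\Pi$ let it be the complex structure with
\[
I_tv=Jv-t\,\frac{\eta(Jv)}{\eta(v)}\,v .
\]
The bracket does not involve $\Pi$, so it is $I_t$-bilinear, and Lemma
\ref{ricci} applies to $J_t=J_Q\oplus I_t$. Choose an $I_1$-Hermitian $h$ with
$\mf f_0\perp\Pi$ and $h(v,v)=q$. The forms $h(v,\cdot)$ and $\eta$ both vanish
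on $\mf f_0$ and on $I_1v$, and both equal $q$ on $v$. So they coincide, and
$\rho^B=0$. The pair $(g,J_1)$ is constant, hence homogeneous.

If $G$ preserves a metric on $M$, then $\mf g$ has an invariant inner product,
and so has $\mf f=r(\mf g\cap\mf q)$. As in Step 1 above, $\mf f$ is abelian.
Then $N=T$, and $G$ lies in the image of $K\times T$, which preserves $g$.

{\it ii)} If $Q$ is a point, then $M=F$ is parallelizable. Suppose it is not.
For a nontrivial character $\lambda$ of $T$, let $e(\lambda)$ be the Euler class
of the circle bundle $M/\ker\lambda\to Q\times D$. In the exact sequence
\[
H^1(T,\mathbb Q)\to H^2(Q\times D,\mathbb Q)\to H^2(M,\mathbb Q)
\]
of the principal $T$-bundle, the first map sends $\lambda$ to $\pm e(\lambda)$,
and the second kills $c_1(Q)\ne0$. So for some primitive $\lambda$ the class
$e(\lambda)$ is, over $\mathbb Q$, a positive multiple of $c_1(Q)$. Since $Q$ is
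simply connected, we can write
\[
e(\lambda)=e+\tau,\qquad e\in H^2(Q,\mathbb Z),\quad \tau\in H^2(D,\mathbb Z),
\]
where $e$ is on the ray of $c_1(Q)$ and $\tau$ has finite order $k$. Then
$M/\ker\lambda^k=S\times D$, where $S\to Q$ has Euler class $ke$. If $k=1$, the
group $\ker\lambda^k$ is a torus, because $\lambda$ is primitive.

In general $\tau$ vanishes on a finite cyclic covering $D'\to D$. The pull-back
of $M/\ker\lambda$ to $Q\times D'$ is then a product, finitely covered by
$S_0\times D'$. Pulling the torus bundle $M\to M/\ker\lambda$ back to
$S_0\times D'$ gives the last assertion.
\eproof

The following remarks compare Theorem \ref{main} with the wording of \cite{Gr}.
They are not used in the proof.

\begin{remark}\rm
The metric cannot always be homogeneous on $M$ itself. A compact manifold with
a transitive isometry group has virtually abelian fundamental group, and this
fails for the Iwasawa manifold. Part i) gives a $G$-invariant CYT metric in every
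case where $G$ preserves a metric at all. The deformation cannot be omitted
either, by \cite[Proposition 3]{Gr} and \cite[Section 10]{La}.
\end{remark}

\begin{remark}\rm
In \cite{Gr} the space $M$ itself is said to be a principal torus bundle over
$S_0\times D$. This holds only up to finite groups, even if $c_1(M)=0$ over
$\mathbb Z$. The Hopf surface
$(\mathbb C^2\setminus0)/\langle-1,2\rangle\cong SO(3)\times S^1$ satisfies all
the hypotheses. But the only 4-dimensional principal torus bundle over a product
$S_0\times D$ is $S^3\times S^1$.

Allowing $S$ in place of $S_0$ does not remove the class $\tau$. Let
$H=(\mathbb C^5\setminus0)/\langle2\rangle$, with its action of
$E=\mathbb C^*/\langle2\rangle$. Let $D=PSL(2,\mathbb C)/\Gamma$, where $\Gamma$
is the group of the Weeks manifold. Then $b_1(D)=0$, and $D$ has a connected
covering $D'$ with group $\mathbb Z_5^2\cong E[5]$. The space
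$M=(H\times D')/E[5]$ is homogeneous with invariant volume, and is a principal
$E$-bundle over $\mathbb{CP}^4\times D$. Its integral first Chern class is zero,
being the pull-back of $\pm5e(\lambda)$ for $\lambda(z)=z/|z|$. Every primitive
character of $E$ is nontrivial on $E[5]$, so it has $\tau\ne0$. Hence no circle
in $E$ has as its quotient a bundle of the form
$S\times D\to\mathbb{CP}^4\times D$.
\end{remark}

\end{document}
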